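\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M_c}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Traveling fronts]{The space of traveling fronts of the balanced Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study traveling waves of the Allen-Cahn equation whose potential has two wells of equal depth. For each speed $c>0$ and in each dimension, Chen, Guo, Hamel, Ninomiya and Roquejoffre constructed a monotone, axially symmetric front. We prove that this front is unique. In the plane, every monotone front of speed $c$ is one of its translates. In higher dimensions, the same is true of every axially symmetric monotone front and, more generally, of every front whose horizontal sections become round at infinity. The last statement assumes neither symmetry nor monotonicity.
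\end{abstract}

\maketitle

\section{Introduction}

This paper concerns entire solutions of
\begin{equation}\label{TW}
\Delta u+c\,\partial_y u-F'(u)=0
\end{equation}
in $\R^{n+1}$. Here $n\ge1$, points are written $X=(x,y)\in\R^n\times\R$, and $c>0$ is fixed. Equivalently, $u(x,y-ct)$ solves $\partial_tu=\Delta u-F'(u)$. The potential $F$ is smooth, vanishes at $\pm1$ and is positive elsewhere. We assume that
\[
F''(\pm1)>0,\qquad F''(0)<0,
\]
and that $0$ is the only zero of $F'$ in $(-1,1)$. The model is $F(u)=\frac14(1-u^2)^2$, but $F$ need not be even. All solutions are assumed to take their values in $(-1,1)$. Their derivatives of any order are then bounded.

Let $H$ be the increasing solution of
\[
H''=F'(H),\qquad H(0)=0,\qquad H(\pm\infty)=\pm1 .
\]
Since the two wells have the same depth, a flat interface between them does not move. A front of positive speed therefore has to be curved.

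\begin{definition}
A \emph{monotone front} is a solution of \eqref{TW} such that $\partial_yu>0$ and $u(x,y)\to\pm1$ as $y\to\pm\infty$, for each $x$. It is \emph{axially symmetric} if it depends only on $|x|$ and $y$.
\end{definition}

When $c=0$, the classification of monotone solutions is the subject of the de Giorgi conjecture. We refer to \cite{GG} for the planar case and to \cite{WW,LLW} for later results on stationary solutions. When $c>0$, axially symmetric monotone fronts were constructed in \cite{CGHNR}, and later by another method in \cite{T20}. C.~Gui \cite{Gui12} proved that every monotone front in the plane has an axis of symmetry. These works do not decide whether two such fronts with the same speed must coincide and, to our knowledge, this question has remained open, even in the plane. Our main result answers it in all dimensions. It also shows that the axial symmetry follows from the behavior of the front at infinity.

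\section{The space of fronts with a round end}

We first describe the behavior at infinity which we allow. We write $x=r\omega$ with $r\ge0$ and $\omega\in S^{n-1}$. When $n=1$, $S^0=\{\pm1\}$ and derivatives in $\omega$ are to be omitted.

\begin{definition}\label{def}
The set $\M$ of \emph{fronts with a round end} consists of the solutions of \eqref{TW} with the following two properties.
\begin{itemize}
\item[(i)] For every $Y$, $u(X)\to-1$ as $|X|\to\infty$ in the half space $\{y\le Y\}$.
\item[(ii)] There is a $C^1$ function $\rho(\omega,y)$, defined for large $y$, such that
\[
\rho\to+\infty,\qquad \frac{|\nabla_\omega\rho|}{\rho}+|\partial_y\rho|\to0,\qquad \sup_{r\ge0}\big|u(r\omega,y)-H(\rho(\omega,y)-r)\big|\to0
\]
as $y\to+\infty$, uniformly in $\omega$.
\end{itemize}
\end{definition}

No rate of convergence is required, and the growth of $\rho$ is not prescribed.

We call \emph{profiles} the constants $\pm1$ and the functions $H(s_0-\omega\cdot x)$. A \emph{limit at infinity} of $u$ is a $C^\infty_{loc}$ limit of $u(X_j+\cdot)$ with $|X_j|\to\infty$. If $u\in\M$, then
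\begin{equation}\label{limits}
\text{every limit at infinity of $u$ is a profile.}
\end{equation}
Indeed, if $u(X_j)\to\pm1$, the limit is constant by the strong maximum principle. Otherwise, along a subsequence, $y_j\to+\infty$ and $\rho-|x_j|$ is bounded. Then (ii) shows that the limit is $H(s_0-\omega\cdot x)$, with $\omega=\lim x_j/|x_j|$.

It follows that, for large $y$, the nodal set $\Gamma:=\{u=0\}$ is a smooth radial graph. From now on, $\rho$ denotes the function which defines this graph; it still satisfies (ii). The unit normal $\nu$ of $\Gamma$ which points into $\{u>0\}$ satisfies
\begin{equation}\label{normal}
\nu+(x/|x|,0)\to0
\end{equation}
at infinity. The second fundamental form $A$ of $\Gamma$ tends to $0$ together with all its derivatives. Using \eqref{limits} and \eqref{normal}, one also sees that $\M$ is invariant under translations.

The only existence result we need is the following.

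\begin{theorem}[\cite{CGHNR}]\label{exist}
For every $n\ge1$ and $c>0$, there exists an axially symmetric monotone front $U_c$.
\end{theorem}

It is also shown in \cite{CGHNR} that the nodal set of $U_c$ resembles a paraboloid when $n\ge2$ and a hyperbolic cosine curve when $n=1$. Our main result is:

\begin{theorem}[Uniqueness]\label{main}
For every $n\ge1$ and $c>0$, the set $\M$ consists exactly of the translates of $U_c$.
\end{theorem}

Our second result identifies the monotone fronts to which this applies.

\begin{theorem}[Monotone fronts]\label{mono}
Let $u$ be a monotone front. If $n\ge2$, assume that $u$ is axially symmetric. Then $u\in\M$, and hence $u$ is a translate of $U_c$.
\end{theorem}

Thus, modulo translations, the monotone fronts in the plane are classified by their speed. The symmetry theorem of \cite{Gui12} is not used in the proof, and is recovered as a consequence.

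\begin{remark}
When $n\ge2$, monotonicity alone does not imply uniqueness. One can add dummy variables to a planar front, and M.~Taniguchi \cite{T19} has constructed other monotone fronts without axial symmetry. Fronts of different topological types appear in \cite{dPKW}. We do not classify these solutions.
\end{remark}

The paper is organized as follows.

In section 3, we prove uniqueness in the plane and, when $n\ge2$, among axially symmetric fronts. The argument has points in common with the method by which M.~Kowalczyk, Y.~Liu and F.~Pacard \cite{KLP} proved the nondegeneracy of $4$-ended stationary solutions. They transplant $H'$ along the ends to obtain a supersolution outside a compact set, control the remaining part by monotonicity, and study the ends by projection onto $H'$. We apply a supersolution modeled on theirs to the difference of two fronts, and conclude by the sliding method \cite{BN}.

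The difficulty is that the ends of a front become vertical, so that vertical translations are invisible at infinity. When the wells have different depths, the ends are oblique and uniqueness is known \cite{HMR}. In the balanced case, a related uniqueness theorem for entire solutions of the one dimensional parabolic equation is proved in \cite{CGN} by an invariant manifold analysis. We need no expansion of the fronts in section 3. We match two fronts exactly at one very large height, and show that this forces them to be exponentially close below that height.

Section 4 contains a decay estimate and a balancing formula. In section 5, they are used to prove that the fronts of Theorem~\ref{mono} have a round end.

Sections 6 and 7 deal with the case $n\ge2$. We show that the nodal set of a front in $\M$ solves a geometric equation up to a small error. We deduce that its sections have a common center at infinity, and conclude by the method of moving planes.

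These results have a counterpart in the theory of the mean curvature flow, where the role of $U_c$ is played by the bowl soliton. Uniqueness theorems for the bowl are due to X.-J.~Wang \cite{XJW}, to F.~Mart\'in, A.~Savas-Halilaj and K.~Smoczyk \cite{MSS}, who use moving planes, and to R.~Haslhofer \cite{Has}. The iteration of section 7 is modeled on the neck improvement of S.~Brendle and K.~Choi \cite{BC}. Theorem~\ref{main} is not a perturbation of these results. It holds for all speeds, including those for which the tip of the front is as small as the thickness of the interface.

\section{The uniqueness of symmetric fronts}

The goal of this section is:

\begin{theorem}\label{sym}
Let $U\in\M$ be an axially symmetric monotone front and let $v\in\M$. If $n\ge2$, assume that $v$ is axially symmetric. Then $v$ is a translate of $U$.
\end{theorem}

We write $L_u:=\Delta+c\,\partial_y-F''(u)$. The function $H'$ is the ground state of $-\partial_s^2+F''(H)$, and the essential spectrum of this operator is positive. Hence we can fix $\mu>0$ and $b\in(0,1)$ such that $F''\ge\mu$ on $[-1,-b]\cup[b,1]$ and
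\begin{equation}\label{gap}
\int_\R\big(\psi'^2+F''(H)\psi^2\big)\,ds\ge\mu\|\psi\|_{H^1(\R)}^2\qquad\text{whenever}\qquad\int_\R\psi H'\,ds=0 .
\end{equation}
We also set $\sigma:=\int_\R H'^2\,ds$.

Along a flat end, $\Psi_0:=e^{-cy/2}H'$ satisfies $L_H\Psi_0=-\frac{c^2}4\Psi_0$. Since $H'=\sqrt{2F(H)}$, this function is easy to transplant to a curved front.

\begin{proposition}\label{super}
Let $v\in\M$. There exist $\eta,\mu_1>0$ such that
\[
\Psi:=e^{-cy/2}\big(\sqrt{2F(v)}+\eta\big)
\]
satisfies $L_v\Psi\le-\mu_1\Psi$ outside a compact set.
\end{proposition}

\begin{proof}
The function $\sqrt{2F}$ is smooth on $[-1,1]$. If $V$ is a profile, then $(\Delta-F''(V))\sqrt{2F(V)}=0$. By \eqref{limits}, we therefore have at infinity
\[
e^{cy/2}L_v\Psi=-\frac{c^2}4\big(\sqrt{2F(v)}+\eta\big)-\eta F''(v)+o(1).
\]
For $\eta$ small, the function $\frac{c^2}4(\sqrt{2F}+\eta)+\eta F''$ is positive on $[-1,1]$, and the result follows.
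\end{proof}

To use $\Psi$, we need the difference of two fronts to be $o(e^{-cy/2})$. This will come from a Liouville theorem. Fix $\alpha>0$ with $4\alpha^2+2c\alpha<\mu/2$, and set
\[
\varpi(y):=\max\big(e^{-3cy/4},e^{\alpha y}\big).
\]
Note that $\varpi(y+y')\le\varpi(y)\varpi(y')$.

\begin{lemma}\label{liou}
Let $V$ be a profile, and assume that $L_Vw=0$ and $|w|\le\varpi(y)$ in $\R^{n+1}$. If $V=\pm1$, then $w=0$. If $V=H(s)$ with $s=s_0-\omega\cdot x$, and if $w$ depends only on $(s,y)$, then $w$ is a constant multiple of $H'(s)$.
\end{lemma}

\begin{proof}
The function $B:=e^{-cy}+e^{2\alpha y}$ satisfies $B''+cB'\le\frac\mu2B$, and $\varpi/B\to0$ as $|y|\to\infty$. Take $\delta>0$ with $\delta^2<\mu/2$. If $V=\pm1$, the maximum principle gives $|w|\le\epsilon B\sum_i\cosh(\delta x_i)$ for every $\epsilon>0$, so $w=0$.

Let now $V=H(s)$. In the region where $|H(s)|\ge b$, we compare $w$ with
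\[
C\big(e^{-3cy/4}+e^{\alpha y}\big)e^{-\delta|s|}+\epsilon B\cosh(\delta s)
\]
and let $\epsilon\to0$. With elliptic estimates, this bounds $w$ and its derivatives by $C\varpi(y)e^{-\delta|s|}$. Write $w=p(y)H'+w^\perp$, with $w^\perp(\cdot,y)$ orthogonal to $H'$. Projecting the equation onto $H'$ gives $p''+cp'=0$. Since $|p|\le C\varpi$, $p$ is constant.

Finally, by \eqref{gap}, the function $g(y):=\|w^\perp(\cdot,y)\|_{L^2(\R)}$ satisfies $g''+cg'\ge\mu g$ wherever it is positive. Hence $g\le\epsilon B$ for every $\epsilon>0$, and $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sym}]
Write $U_{a,T}(x,y):=U(x-a,y+T)$. For each large $Y$, there exists $(a,T)$ such that $U_{a,T}$ and $v$ have the same zeros at height $Y$, with $Y+T\to\infty$ as $Y\to\infty$. Indeed, we choose $T$ so that the two sections have the same diameter and $a$ so that they have the same center. When $n\ge2$, we have $a=0$. We set
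\[
w:=v-U_{a,T},\qquad M(y):=\sup_x|w(x,y)|\le2 .
\]

\medskip
\textbf{Step 1.} Given $Y_0$, put $Y_1:=Y_0+\max(0,-T)$. We claim that, if $Y_0$ is large enough, then for all $Y\ge Y_0$ the maximum of
\[
y\mapsto M(y)/\varpi(y-Y)
\]
on $[Y_1,\infty)$ is attained in $[Y_1,Y_1+Y_0]$.

Suppose that this fails for $Y_0=j$ and $Y=Y^j$, for a sequence of integers $j\to\infty$. Let $w_j,M_j,a_j,T_j$ be the corresponding objects and let $y_j$ be a point of maximum. Then $M_j(y_j)>0$, and both $y_j$ and $y_j+T_j$ tend to infinity. For $y\ge-j$, we have
\begin{equation}\label{ratio}
\frac{M_j(y_j+y)}{M_j(y_j)}\le\frac{\varpi(y_j-Y^j+y)}{\varpi(y_j-Y^j)}\le\varpi(y).
\end{equation}
Choose $X_j=(x_j,y_j)$ with $|w_j(X_j)|/M_j(y_j)\to1$. The function $w_j$ solves a linear equation with bounded coefficients. Hence, along a subsequence, $w_j(X_j+\cdot)/M_j(y_j)$ converges in $C^1_{loc}$ to a function $\bar w$ with $|\bar w(0)|=1$. By \eqref{limits}, we may assume that $v(X_j+\cdot)$ and $U_{a_j,T_j}(X_j+\cdot)$ converge to profiles $V_1$ and $V_2$, and also that $M_j(y_j)$ converges.

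We first observe that $\bar w$ does not depend on $y$. If $\lim M_j(y_j)>0$, this is clear, because $\bar w$ is a multiple of $V_1-V_2$. If $M_j(y_j)\to0$, then $V_1=V_2=V$ and $L_V\bar w=0$. Lemma~\ref{liou} shows that $V$ is not constant, so $V=H(s)$. When $n\geq 2$, we then have $|x_j|\to\infty$, and the axial symmetry implies that $\bar w$ depends only on $(s,y)$. Therefore $\bar w$ is a multiple of $H'(s)$.

Next, $y_j-Y^j\to0$. Otherwise, along a subsequence, we could choose a fixed small $y\ne0$, in the direction of $Y^j-y_j$, for which the middle term of \eqref{ratio} is a constant less than $1$. This would give $|\bar w(0,y)|<1=|\bar w(0)|$.

We now use the matching at height $Y^j$. By (ii), it implies that $M_j(Y^j)\to0$, and hence that $M_j(y_j)\to0$. So we are in the case where $\bar w$ is a multiple of $H'(s)$. But $w_j$ vanishes at the zeros of $v(\cdot,Y^j)$, and thus $\bar w$ vanishes at $s=0$. Since $H'(0)>0$, we get $\bar w=0$, a contradiction. The claim is proved.

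\medskip
\textbf{Step 2.} We fix $Y_0$ as in Step 1, so large that $U(0,Y_0)>1/2$. Since $Y-Y_1\to\infty$ as $Y\to\infty$, Step 1 gives, for all large $Y$,
\begin{equation}\label{decay}
M(y)\le 2e^{3cY_0/4}\,e^{-3c(y-Y_1)/4}\qquad\text{for }Y_1\le y\le Y .
\end{equation}
In particular, $M<1$ at the height $y=Y_1+\ell$, for some $\ell>0$ which does not depend on $Y$. One of the two numbers $y$ and $y+T$ is equal to $Y_0+\ell$. At this height, one of the functions $v$ and $U_{a,T}$ is therefore less than $-1/2$ outside a ball of fixed radius. If $|T|$ were large, the other one would exceed $1/2$ on a very large ball, which is impossible. So $T$ is bounded. Since $v(a,y)>U(0,y+T)-1>-1/2$, $a$ is bounded too.

We let $Y\to\infty$ along a sequence for which $(a,T)$ converges, and replace $U$ by the limiting translate. Then \eqref{decay} yields
\[
|v-U|\le Ce^{-3cy/4}\qquad\text{in }\R^{n+1}.
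\]
Together with (i), this shows that $v-U$ and $(v-U)/\Psi$ tend to $0$ at infinity.

\medskip
\textbf{Step 3.} For $t\ge0$, let $w_t:=v-U_{0,t}$. Since $U$ is monotone, $w_t\le v-U$. On the set $\{w_t>0\}$, we thus have
\[
(\Delta+c\,\partial_y-Q_t)w_t=0,\qquad |Q_t-F''(v)|\le C|v-U| .
\]
By Proposition~\ref{super}, there is a compact set $K$, independent of $t$, such that $(\Delta+c\,\partial_y-Q_t)\Psi<0$ on $\{w_t>0\}\setminus K$. Hence $w_t/\Psi$ has no positive maximum outside $K$. Its positive part tends to $0$ at infinity, and so
\begin{equation}\label{K}
w_t\le0\ \text{ in }K\quad\Longrightarrow\quad w_t\le0\ \text{ in }\R^{n+1}.
\end{equation}
As $t\to\infty$, $U_{0,t}\to1$ uniformly on $K$. Thus $w_t\le0$ for large $t$. Let $t_*\ge0$ be the least value with this property. If $w_{t_*}\equiv0$, the theorem is proved. If not, $w_{t_*}<0$ by the strong maximum principle, and \eqref{K} forces $t_*=0$, that is, $v\le U$.

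The same argument, applied to $U_{0,-t}-v$, shows that either $v$ is a translate of $U$ or $v\ge U$. This completes the proof.
\end{proof}

\section{A decay estimate and a balancing formula}

\subsection{Decay away from the nodal set}

\begin{lemma}\label{exp}
Let $u$ be a solution of \eqref{TW} which satisfies \eqref{limits} and whose nodal set $\Gamma$ is not empty. There exists $\delta_0>0$ such that, for all $k\ge1$,
\[
1-|u(X)|+|\nabla^ku(X)|\le C_k\,e^{-\delta_0\operatorname{dist}(X,\Gamma)} .
\]
\end{lemma}

\begin{proof}
A nonconstant profile changes sign. So \eqref{limits} implies that $|u|\ge b$ at all points which are far enough from $\Gamma$. There, $(\Delta+c\,\partial_y-\mu)(1-|u|)\ge0$. It suffices to compare $1-|u|$, on a large ball centered at $X$, with a multiple of $\sum_i\cosh(\delta(X'_i-X_i))$, $\delta$ small, and to apply elliptic estimates.
\end{proof}

\subsection{The balancing formula}

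The invariance of \eqref{TW} under vertical translations gives a version of the balancing formula of \cite{KLP}. It is the Hamiltonian identity of \cite{Gui08,Gui12}. Set
\[
e:=\tfrac12|\nabla_xu|^2+F(u)-\tfrac12u_y^2 .
\]
Multiplying \eqref{TW} by $u_y$, we find
\begin{equation}\label{bal}
\partial_ye=c\,u_y^2+\operatorname{div}_x(u_y\nabla_xu).
\end{equation}
Suppose that $1-|u|$ and the derivatives of $u$ decay exponentially in $x$, locally uniformly in $y$. Then $\mathcal H(y):=\int_{\R^n}e\,dx$ satisfies
\begin{equation}\label{ham}
\mathcal H'(y)=c\int_{\R^n}u_y^2\,dx .
\end{equation}

\section{Monotone fronts have a round end}

In this section, we prove that the fronts of Theorem~\ref{mono} belong to $\M$. The proof does not use section 3. Results of the same type are contained in \cite{CGHNR,Gui12}. We give the argument because we assume no monotonicity in $r$.

\begin{lemma}\label{cup}
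Let $n=1$, and let $u$ be a solution of \eqref{TW} such that $u_y>0$ and
\begin{equation}\label{energy}
\int_{\R^2}u_y^2+\sup_Y\int_{\R\times[Y,Y+1]}\big(u_x^2+F(u)\big)<\infty .
\end{equation}
Then \eqref{limits} holds, and $\Gamma$ is the graph of a smooth function $\gamma$ over a nonempty open interval $I$. At both ends of $I$, we have $\gamma\to+\infty$ and $|\gamma'|\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{energy}, a limit at infinity is independent of $y$ and has finite energy on $\R$. It is therefore a profile. In particular, the limits $u^-<u^+$ of $u$ as $y\to\mp\infty$ are profiles. It follows that $I:=\{u^-<0<u^+\}$ is a nonempty open interval, and $\Gamma$ is a graph over $I$.

At an end of $I$, the point $(x,\gamma(x))$ tends to infinity. By \eqref{limits}, $|\gamma'|=|u_x|/u_y\to\infty$, and so $\gamma$ tends to $+\infty$ or to $-\infty$. Let $N_\pm$ be the number of ends at which $\gamma\to\pm\infty$. We have $N_++N_-=2$.

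As $y\to\pm\infty$, the function $u(\cdot,y)$ has $N_\pm$ zeros. If there are two of them, their distance tends to infinity, by \eqref{limits}. Since the ends of $\Gamma$ are nearly vertical, Lemma~\ref{exp} and dominated convergence give $\mathcal H(y)\to\sigma N_\pm$. By \eqref{ham}, $N_+>N_-$. Hence $N_+=2$.
\end{proof}

\begin{proposition}\label{round}
Let $u$ be a monotone front, which is axially symmetric if $n\ge2$. Then $u\in\M$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} In this proof, we write $r=x$ if $n=1$ and $r=|x|$ if $n\ge2$. Formula \eqref{bal} reads
\[
\partial_ye=cu_y^2+\partial_r(u_yu_r)+\tfrac{n-1}r\,u_yu_r .
\]
Let $0\le\eta(r)\le1$ be a cutoff function with $\int|\eta'|\le2$. If $n=1$, we take $\eta=1$ on $[-R,R]$. If $n\ge2$, we take $\eta=1$ on $[R,4R]$, with support in $[R/2,8R]$. Recall that $u_r$ is bounded, that $\int|u_y|\,dy=2$, and that $e\to0$ locally uniformly as $y\to\pm\infty$. Therefore
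\[
\Big|\int\eta\,e(r,Y)\,dr-c\int_{-\infty}^Y\!\int\eta\,u_y^2\,dr\,dy\Big|\le C,
\]
where $C$ is independent of $R$ and $Y$. Letting $Y\to+\infty$, we bound $\iint\eta u_y^2$. Going back to a finite $Y$, we then bound $\int\eta e\,dr$.

If $n=1$, this proves \eqref{energy}, and Lemma~\ref{cup} applies with $I=\R$. For large $y$, the two zeros of $u(\cdot,y)$ define $\rho(\pm1,y)$. Properties (i) and (ii) follow from \eqref{limits}.

\medskip
\textbf{Step 2.} Let $n\ge2$, so that $\Gamma$ is a graph $y=\gamma(r)$. By Step 1, a limit $\bar u$ of $u(r_j+\cdot,y_j+\cdot)$ with $r_j\to\infty$ is a planar solution which satisfies \eqref{energy} and $\bar u_y\ge0$. Either it is a profile, or $\bar u_y>0$ and Lemma~\ref{cup} applies to it. We show that the second case does not occur.

If it does, we may translate $\bar u$ and assume that $y_j=\gamma(r_j)$. By Lemma~\ref{cup}, there are $x_-<0<x_+$ such that
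\begin{equation}\label{well}
\gamma(r_j+x_\pm)>\gamma(r_j)+1\qquad\text{for large }j .
\end{equation}
We extract a subsequence with $r_{j+1}-r_j\to\infty$. By \eqref{well}, the maximum of $\gamma$ on $[r_j,r_{j+1}]$ is attained at an interior point $r_j'$. A limit of the translates of $u$ centered at $(r'_j,\gamma(r_j'))$ vanishes at the origin together with its horizontal derivative. It is not a profile, and so \eqref{well} also holds along a subsequence of $(r_j')$, with other constants $x'_\pm$. For large $j$, one of the two points $r'_j+x'_\pm$ lies in $[r_j,r_{j+1}]$. This contradicts the choice of $r_j'$.

\medskip
\textbf{Step 3.} The limits at infinity for which $r_j$ stays bounded are equal to $\pm1$. Hence \eqref{limits} holds, and $|\gamma'|\to\infty$ as $r\to\infty$. Suppose that $\gamma\to-\infty$. Lemma~\ref{exp} then gives
\[
\mathcal H(\gamma(r))=(\sigma+o(1))\,|S^{n-1}|\,r^{n-1}\to+\infty\qquad\text{as }r\to\infty .
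\]
This is impossible, since $\mathcal H$ is finite and increasing. So $\gamma\to+\infty$, and $u$ satisfies (i) and (ii) with $\rho=\gamma^{-1}$.
\end{proof}

\section{The curvature of the nodal set}

From now on, $n\ge2$ and $u\in\M$. Let $z$ be the signed distance to $\Gamma$, with $z>0$ where $u>0$. Let $k_1,\dots,k_n$ be the principal curvatures of $\Gamma$ with respect to $\nu$, and let $\nu_y$ be the vertical component of $\nu$. On $\Gamma$, we define
\[
m:=\Delta z+c\,\partial_yz=c\,\nu_y-\sum_ik_i,\qquad E:=|A|+|\nu_y| .
\]
The translating solitons of the mean curvature flow with speed $c$ are the solutions of $m=0$. We set $\kappa:=\sigma^{-1}\int_\R zH'(z)^2\,dz$.

\begin{theorem}\label{curv}
As $|x|\to\infty$ on $\Gamma$, we have $E=O(|x|^{-1})$ and
\begin{equation}\label{geom}
m=\kappa|A|^2+O(|x|^{-9/4}).
\end{equation}
At bounded distance from $\Gamma$, we have $\nabla(u-H(z))=o(|x|^{-1})$. Finally, as $y\to\infty$,
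\begin{equation}\label{C2}
c\rho\,\partial_y\rho\to n-1,\qquad \rho^{-1}|\nabla^2_\omega\rho|+|\nabla_\omega\partial_y\rho|+\rho\,|\partial_y^2\rho|\to0 .
\end{equation}
\end{theorem}

The proof follows the strategy of K.~Wang and J.~Wei \cite{WW} for a single stationary layer; see \cite{NW} for the parabolic equation. We can afford to lose small powers in the estimates, which makes the argument short.

We begin with a local analysis. Let $R_0$ be large and $\varepsilon_0$ be small. We consider $X_0\in\Gamma$ and $\varepsilon$ such that
\begin{equation}\label{hyp}
|x_0|\ge R_0,\qquad |x_0|^{-1}\le\varepsilon\le\varepsilon_0,\qquad E\le\varepsilon\ \text{ on }\ \Gamma\cap B(X_0,\varepsilon^{-1/2}).
\end{equation}
By \eqref{normal}, $\Gamma$ is a graph with small slope in this ball. In what follows, the radius of the ball is divided by a fixed number at each step, and all constants are independent of $X_0$ and $\varepsilon$. We put $\ell:=(\log\varepsilon)^2$. The Fermi coordinates $(\xi,z)\mapsto\xi+z\nu(\xi)$, with $\xi\in\Gamma$, are well defined for $|z|\le2\ell$.

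We write $f\prec\varepsilon^a$ if $|\nabla^kf|\le C_{k,\delta}\,\varepsilon^{a-\delta}$ for all $k\ge0$ and $\delta>0$. Interpolation inequalities give the following principle. If the derivatives of $f$ of each order are uniformly bounded, and if the $L^2$ norm of $f$ on unit balls is $O(\varepsilon^{a-\delta})$ for every $\delta>0$, then $f\prec\varepsilon^a$. For instance, $A\prec\varepsilon$ and $\nu_y\prec\varepsilon$.

Let $\D:=\Delta_\Gamma+c\,e_y\cdot\nabla_\Gamma$, where $e_y$ is the vertical unit vector. We denote by $\|\cdot\|$ the $L^2(\R)$ norm in the variable $z$, for fixed $\xi$.

\begin{lemma}\label{lin}
There exists $\mu_0>0$ with the following property. Assume \eqref{hyp}. Let $\phi(\xi,z)$ and $q(\xi)$ be uniformly bounded, together with their derivatives of each order, and let $\phi$ vanish for $z=0$ and for $|z|\ge2\ell$. Assume that, for some $a>0$ and all $\delta>0$,
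\[
\partial_z^2\phi+\D\phi-F''(H)\phi=-qH'+g,\qquad \|g\|\le\mu_0\|\phi\|+O(\varepsilon^{a-\delta}).
\]
Then $\phi\prec\varepsilon^a$ and $q\prec\varepsilon^a$.
\end{lemma}

\begin{proof}
Write $\phi=p(\xi)H'+\phi^\perp$, with $\phi^\perp(\xi,\cdot)$ orthogonal to $H'$. Since $\phi(\xi,0)=0$, we have $p=-\phi^\perp(\xi,0)/H'(0)$. Hence $\|\phi\|\le C\|\phi^\perp\|_{H^1(\R)}$. We multiply the equation by $\phi^\perp$ and integrate in $z$. By \eqref{gap}, for $\mu_0$ small, the function $G:=\|\phi^\perp\|^2$ satisfies
\[
\tfrac12\D G\ge\mu\|\phi^\perp\|^2_{H^1(\R)}-\|g\|\,\|\phi^\perp\|\ge\tfrac\mu2G-C\varepsilon^{2a-2\delta}.
\]
We also have $G\le C\ell$. We apply the maximum principle around each point $\xi_1$, with the barrier $\cosh(\delta_1|\xi-\xi_1|)$, $\delta_1$ small. Since the radius of the ball is comparable to $\varepsilon^{-1/2}$, we get $G\le C\varepsilon^{2a-2\delta}$ in a smaller ball. By interpolation, $\phi^\perp\prec\varepsilon^a$, and so $p\prec\varepsilon^a$ and $\phi\prec\varepsilon^a$.

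Finally, the projection onto $H'$ gives $q=-\D p+\sigma^{-1}\int gH'\,dz=O(\varepsilon^{a-\delta})$. Interpolating once more, we find $q\prec\varepsilon^a$.
\end{proof}

\begin{lemma}\label{local}
Under assumption \eqref{hyp}, we have $u-H(z)\prec\varepsilon^2$ for $|z|\le\ell$, and $m\prec\varepsilon^2$. If in addition $\nabla A\prec\varepsilon^{3/2}$, then $m-\kappa|A|^2\prec\varepsilon^{5/2}$.
\end{lemma}

\begin{proof}
In Fermi coordinates, $\partial_yz=\nu_y(\xi)$ and $\Delta z=-\sum k_i/(1-zk_i)$. Thus
\[
\Delta z+c\,\partial_yz=m-z|A|^2+O(z^2\varepsilon^3).
\]
Moreover, for $|z|\le2\ell$, the operator $\Delta+c\,\partial_y$ differs from $\partial_z^2+\D$ by a second order operator whose coefficients are $\prec\varepsilon$.

Let $\chi$ be a cutoff function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. We set $\phi:=\chi(z/\ell)(u-H(z))$. By Lemma~\ref{exp}, the errors coming from $|z|\ge\ell$ are smaller than any power of $\varepsilon$. So \eqref{TW} becomes
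\begin{equation}\label{phi}
\partial_z^2\phi+\D\phi-F''(H)\phi=-mH'+|A|^2zH'+\mathcal R,
\end{equation}
where
\[
\|\mathcal R\|\le C\,(\sup|\phi|)\,\|\phi\|+C_\delta\,\varepsilon^{1-\delta}\,\|\phi\|_{C^2}+C\varepsilon^3 .
\]
By \eqref{limits} and Lemma~\ref{exp}, $\sup|\phi|$ is as small as we wish if $R_0$ is large. Lemma~\ref{lin}, with $q=m$ and $a=1$, gives $\phi\prec\varepsilon$. The lemma now applies with $a=2$, and gives $\phi\prec\varepsilon^2$ and $m\prec\varepsilon^2$. In particular, $\|\mathcal R\|=O(\varepsilon^{3-\delta})$.

By the choice of $\kappa$, the function $(z-\kappa)H'$ is orthogonal to $H'$. Hence the equation
\[
\zeta''-F''(H)\zeta=(z-\kappa)H'
\]
has an exponentially decaying solution. Adding a multiple of $H'$, we arrange that $\zeta(0)=0$. The function $\phi-|A|^2\chi(z/\ell)\zeta(z)$ satisfies the equation of Lemma~\ref{lin}, with $q=m-\kappa|A|^2$ and
\[
\|g\|\le C\,\big|\D|A|^2\big|+O(\varepsilon^{3-\delta}).
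\]
If $\nabla A\prec\varepsilon^{3/2}$, we can take $a=5/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curv}]
\textbf{Step 1.} We choose, in this order, large constants $K$, $\Lambda$ and $R_1$. Let $X_0\in\Gamma$ with $|x_0|\ge R_1$, and let $\varepsilon\ge\Lambda/|x_0|$ be small. We claim that
\begin{equation}\label{improve}
E\le\varepsilon\ \text{ on }\ \Gamma\cap\{|x-x_0|\le K/\varepsilon\}\quad\Longrightarrow\quad E(X_0)\le\varepsilon/4 .
\end{equation}

We rotate so that $x_0$ lies on the positive $x_1$-axis, and write $x=(x_1,x')$. By \eqref{normal}, the part of $\Gamma$ considered in \eqref{improve} is locally a graph $x_1=f(x',y)$, with
\[
|\nabla f|\le\vartheta,\qquad |\partial_yf|+|\nabla^2f|\le C\varepsilon .
\]
Here $\vartheta$ is as small as we wish if $\Lambda/K$ and $R_1$ are large. By continuation, these bounds show that $f$ is defined for $|x'|\le1/\varepsilon$ and $|y-y_0|\le2/\varepsilon^2$. Indeed, on this set $f$ varies by at most $C/\varepsilon$, so that the graph stays in $\{|x-x_0|\le K/(2\varepsilon)\}$ if $K$ is large. Lemma~\ref{local} applies at each point of this graph.

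For $\xi=(\xi',\xi_n)\in\R^n$ with $|\xi|<1$, and for $|t|<1$, we set
\[
h(\xi,t):=\varepsilon f\big(\xi'/\varepsilon,\ y_0+\xi_n/\varepsilon-t/\varepsilon^2\big)-\varepsilon f(0,y_0).
\]
The functions $h$, $\partial_th$ and $\nabla^2h$ are uniformly bounded. In particular, $\nabla h$ is uniformly $\frac12$-H\"older in $t$. The definition of $m$ reads
\[
\Big(\delta_{ij}-\frac{h_ih_j}{1+|\nabla h|^2}\Big)h_{ij}-c\,\partial_th=\varepsilon^{-1}\sqrt{1+|\nabla h|^2}\;m=:g .
\]
Since $m\prec\varepsilon^2$, we have $g=O(\varepsilon^{1-\delta})$, $\nabla g=O(\varepsilon^{-\delta})$ and $\partial_tg=O(\varepsilon^{-1-\delta})$. So the parabolic H\"older norm of $g$ with exponent $1/2$ is $O(\varepsilon^{1/2-\delta})$. The interior Schauder estimates yield
\begin{equation}\label{schauder}
\|h(\cdot,0)\|_{C^{2,1/2}(B_{1/2})}\le C,
\end{equation}
with $C$ independent of $\vartheta$. Interpolating with $|\nabla h|\le\vartheta$, we get $|\nabla^2h(0,0)|\le C\vartheta^{1/3}$. By the equation, $\partial_th(0,0)$ is small as well. This proves \eqref{improve}.

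\medskip
\textbf{Step 2.} We use a standard doubling argument. Recall that $E\to0$ at infinity, so we may assume that $E$ is small on $\{|x|\ge R_1\}$. Suppose that $|x_0|\ge2R_1$ and $E(X_0)>\Lambda/|x_0|$. We apply \eqref{improve} repeatedly, with $\varepsilon=2E(X_j)$. This produces points $X_j=(x_j,y_j)$ of $\Gamma$ such that
\[
E(X_{j+1})>2E(X_j),\qquad |x_{j+1}-x_j|\le\frac K{2E(X_j)} .
\]
The process never stops, because $|x_j-x_0|\le K|x_0|/\Lambda\le|x_0|/2$ for all $j$. This contradicts the boundedness of $E$. Therefore $E\le\Lambda/|x|$ for large $|x|$.

\medskip
\textbf{Step 3.} The hypothesis of \eqref{improve} now holds with $\varepsilon=2\Lambda/|x_0|$, whenever $|x_0|$ is large. By \eqref{schauder}, the oscillation of $\nabla^2f$ on unit balls is $O(\varepsilon^{3/2})$. By interpolation, $\nabla A\prec\varepsilon^{3/2}$. Lemma~\ref{local} then gives \eqref{geom} and the bound on $\nabla(u-H(z))$.

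By \eqref{schauder} again, the map $\nu+(x/|x|,0)$ is bounded in $C^{1,1/2}$ on $\Gamma$ after a dilation of factor $1/|x_0|$. It tends to $0$ by \eqref{normal}, so its first derivatives along $\Gamma$ are $o(1/|x|)$. This is the second part of \eqref{C2}. It implies that $\rho\sum k_i\to n-1$. Since $\rho\,m\to0$, the first part of \eqref{C2} follows.
\end{proof}

\section{Axial symmetry}

It remains to prove:

\begin{theorem}\label{axial}
If $n\ge2$, any $u\in\M$ is axially symmetric after a horizontal translation.
\end{theorem}

Definition~\ref{def} only says that a section of $\Gamma$ is within distance $o(\rho)$ of a sphere. We first improve this to $o(1)$, with a center which does not depend on the height.

\begin{proposition}\label{center}
After a horizontal translation, $\nabla_\omega\rho\to0$ uniformly as $y\to\infty$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $\rho_0(y)$ be a solution of
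\[
c\rho_0'=(n-1)\big(\rho_0^{-1}+\kappa\rho_0^{-2}\big)
\]
which tends to $+\infty$ with $y$. The hypersurface $r=\rho_0(y)$ satisfies $m=\kappa|A|^2+O(\rho_0^{-3})$. So do its translates $|x-a|=\rho_0(y+T)$, which are the radial graphs of
\[
\rho_{a,T}(\omega,y):=a\cdot\omega+\sqrt{\rho_0(y+T)^2-|a|^2+(a\cdot\omega)^2}.
\]
For large $Y$, we define
\[
d(Y):=\min_{a,T}\ \sup_{S^{n-1}\times[Y,4Y]}|\rho-\rho_{a,T}|,
\]
where $|a|\le\frac12\rho_0(Y/2)$ and $|T|\le Y/2$. Let $(a_Y,T_Y)$ be a minimizer. By \eqref{C2}, both $\rho^2/y$ and $\rho_0^2/y$ tend to $2(n-1)/c$. Hence
\begin{equation}\label{small}
d(Y)=o(\sqrt Y),\qquad a_Y=o(\sqrt Y),\qquad T_Y=o(Y).
\end{equation}

\medskip
\textbf{Step 2.} Put $R:=\sqrt Y$ and $N:=d(Y)+Y^{-1/10}$. For $t<0$, we define
\[
P(\omega,s,t):=R^{-1}\rho(\omega,Rs-R^2t).
\]
We define $\tilde P$ in the same way from $\rho_{a_Y,T_Y}$, and set $f_Y:=R(P-\tilde P)/N$. We restrict to $|s|\le\sqrt R$ and to $t$ in a compact subinterval of $[-3,0)$. By \eqref{C2} and \eqref{small}, both $P$ and $\tilde P$ converge uniformly to $\sqrt{2(n-1)|t|/c}$ as $Y\to\infty$, and so do their derivatives up to order two in $(\omega,s)$.

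By \eqref{geom}, both functions solve an equation of the form
\[
c\,\partial_tP=\mathcal F[P]+R^{-1}\mathcal G[P]+O(R^{-5/4}).
\]
Here $\mathcal F$ is the operator of the mean curvature flow for radial graphs over $S^{n-1}\times\R$, and $\mathcal G$ comes from the term $\kappa|A|^2$. Both are smooth functions of the $2$-jet of $P$ in $(\omega,s)$. We subtract the two equations. Then $f_Y$ solves a linear parabolic equation with a source term which is $O(R^{-1/4}/N)=o(1)$. Its coefficients converge uniformly to those of
\begin{equation}\label{heat}
c\,\partial_tf=\partial_s^2f+\frac{c}{2(n-1)|t|}\big(\Delta_{S^{n-1}}+n-1\big)f .
\end{equation}

We have $|f_Y|\le1$ at $t=-3$, and $|f_Y|\le CR^2$ everywhere. The maximum principle, with the barrier
\[
Ce^{C(t+3)}\big(1+R^2e^{-\sqrt R}\cosh s\big),
\]
shows that $f_Y$ is locally uniformly bounded. By the interior $L^p$ estimates, $f_Y$ and its spatial gradient are locally bounded in a H\"older norm for $-3<t<0$. Along any sequence $Y\to\infty$, a subsequence of $f_Y$ thus converges to a solution $f$ of \eqref{heat}. Since $f_Y(\omega,s,t)=f_Y(\omega,0,t-s/R)$, the limit does not depend on $s$. Moreover, $|f|\le1$ at $t=-1$.

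\medskip
\textbf{Step 3.} In \eqref{heat}, the component of $f$ on the spherical harmonics of degree $k$ is proportional to $|t|^{\beta_k}$, where
\[
\beta_k=\frac{k(k+n-2)-(n-1)}{2(n-1)} .
\]
We have $\beta_0=-\frac12$, $\beta_1=0$ and $\beta_2=\frac{n+1}{2(n-1)}>\frac12$. Therefore
\[
\big|f-b'|t|^{-1/2}-a'\cdot\omega\big|\le C_n|t|^{\beta_2}\qquad\text{for }-\tfrac12\le t<0,
\]
for some $a'\in\R^n$ and $b'\in\R$, where $C_n$ depends only on $n$. The first two modes are produced by translations. Indeed, if we replace $(a_Y,T_Y)$ by
\[
\Big(a_Y+Na',\ T_Y+NRb'\sqrt{2c/(n-1)}\Big),
\]
then $\rho_{a,T}$ changes by $N\big(a'\cdot\omega+b'|t|^{-1/2}+o(1)\big)$ at the height $y=|t|Y$.

Fix $\beta\in(\frac12,\beta_2)$, and then $\theta\in(0,\frac18)$ with $C_n(4\theta)^{\beta_2}<\theta^\beta$. By \eqref{small}, the new parameters are admissible in the definition of $d(\theta Y)$ when $Y$ is large. Since the sequence $Y\to\infty$ was arbitrary, we conclude that
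\[
d(\theta Y)\le\theta^\beta\big(d(Y)+Y^{-1/10}\big)\qquad\text{for all large }Y .
\]
Iterating, we get $d(Y)\le\theta^{j\beta}d(\theta^{-j}Y)+CY^{-1/10}$. The first term tends to $0$ as $j\to\infty$, because of \eqref{small} and $\beta>\frac12$. Thus $d(Y)\le CY^{-1/10}$.

\medskip
\textbf{Step 4.} The odd part of $\rho_{a,T}$ with respect to $\omega$ is exactly $a\cdot\omega$. Comparing two approximations at the height $3Y$, we find $|a_Y-a_{Y'}|\le CY^{-1/10}$ for $Y\le Y'\le2Y$. So $a_Y$ converges to some $a_\infty$, and the sections of $\Gamma$ are within distance $o(1)$ of spheres centered at $a_\infty$.

We move $a_\infty$ to the origin and apply the previous steps to the translated front, for which $a_Y\to0$. The gradient bound on $f_Y$ at $t=-2$ gives
\[
|\nabla_\omega\rho(\cdot,2Y)|\le C(N+|a_Y|)\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{axial}]
We translate $u$ as in Proposition~\ref{center}. Let $\bar\rho(y)$ be the mean of $\rho(\cdot,y)$, so that $\rho-\bar\rho\to0$. Fix $K$ such that $H(K)>b$ and $H(-K)<-b$. We claim that, in the shell $|r-\bar\rho(y)|\le K$, the function $u(r\omega,y)$ satisfies
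\begin{equation}\label{shell}
\partial_ru\le-c_0<0,\qquad \nabla_\omega u=o(1)\qquad\text{as }y\to\infty .
\end{equation}
The first property follows from (ii) and elliptic estimates. For the second, let $\Omega$ be a skew-symmetric matrix generating rotations about the $y$-axis. At $X=\xi+z\nu(\xi)$, Theorem~\ref{curv} gives
\[
\Omega X\cdot\nabla u=H'(z)\,\Omega\xi\cdot\nu(\xi)+o(1),
\]
and $|\Omega\xi\cdot\nu(\xi)|\le C|\nabla_\omega\rho|\to0$.

For $\lambda>0$, let $X^\lambda=(x^\lambda,y)$ be the reflection of $X$ across $\{x_1=\lambda\}$. In the half space $\{x_1>\lambda\}$, we set
\[
w_\lambda(X):=u(X)-u(X^\lambda),\qquad S_\lambda:=\{u(X)>-b,\ u(X^\lambda)<b\} .
\]
On $\{w_\lambda>0\}\setminus S_\lambda$, the values $u(X)$ and $u(X^\lambda)$ both lie in $[-1,-b]$ or both lie in $[b,1]$. So $(\Delta+c\,\partial_y-\mu)w_\lambda\ge0$ there. Since $w_\lambda$ is bounded, the maximum principle shows that $w_\lambda\le0$ in the whole half space as soon as $w_\lambda\le0$ in $S_\lambda$.

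Fix $\lambda_0>0$, and let $\lambda\ge\lambda_0$. We have $|x^\lambda|<|x|$. Hence, if $X\in S_\lambda$ and $y$ is large, both $X$ and $X^\lambda$ lie in the shell. Moreover,
\[
|x|-|x^\lambda|=\frac{2\lambda\,|x-x^\lambda|}{|x|+|x^\lambda|}\ge\lambda_0\,\frac{|x-x^\lambda|}{|x|},
\]
while the angle between $x$ and $x^\lambda$ is at most $\pi|x-x^\lambda|/|x|$. By \eqref{shell}, there is $Y=Y(\lambda_0)$ such that $w_\lambda<0$ in $S_\lambda\cap\{y\ge Y\}$, for all $\lambda\ge\lambda_0$. The rest of $S_\lambda$ is contained in the compact set $\mathcal K:=\{u\ge-b,\ y\le Y\}$.

For large $\lambda$, the set $\mathcal K$ does not meet $\{x_1>\lambda\}$, and so $w_\lambda\le0$. Suppose now that $w_{\lambda_*}\le0$ for some $\lambda_*>\lambda_0$. This function is not identically zero, since $\rho-\bar\rho\to0$ prevents $\Gamma$ from being symmetric about $\{x_1=\lambda_*\}$. By the strong maximum principle and the Hopf lemma, $w_{\lambda_*}<0$, and $\partial_{x_1}u<0$ on $\{x_1=\lambda_*\}$. For $\lambda$ close to $\lambda_*$, we then have $w_\lambda\le0$ on $\mathcal K\cap\{x_1>\lambda\}$, and hence in the whole half space.

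Since $\lambda_0$ is arbitrary, $w_\lambda\le0$ for all $\lambda>0$. Letting $\lambda\to0$, we find that $u(x_1,x',y)\le u(-x_1,x',y)$ for $x_1>0$. The $x_1$-axis can be chosen in any horizontal direction, so $u$ is axially symmetric.
\end{proof}

We can now conclude. By Proposition~\ref{round}, the front $U_c$ of Theorem~\ref{exist} belongs to $\M$, and so do its translates. Conversely, Theorems~\ref{axial} and~\ref{sym} show that every element of $\M$ is a translate of $U_c$. This proves Theorem~\ref{main}. Theorem~\ref{mono} follows from it and from Proposition~\ref{round}.

\end{document}
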